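# Short proofs of the two theorems of Cerveau and Lins Neto on codimension two foliations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cerveau and Lins Neto proved that a decomposable 2-form whose singular set has codimension at least three stays decomposable under deformation. They also proved that a homogeneous integrable 2-form on $\mathbb C^4$ cannot have an isolated singularity. We give short proofs of both theorems. The first uses Nakayama's lemma, needs neither Artin approximation nor Saito's division theorem, and works for forms of every degree. The second is a residue count, and does not need the classification of foliations with a Kupka component.

## 1. Statements and previous proofs

Write $\operatorname{Sing}\eta$ for the zero set of a form $\eta$. A *holomorphic family* of germs of forms on $(\mathbb C^n,0)$ is a form in $dx_1,\dots,dx_n$ with coefficients in $\mathbb C\{x,s\}$. A form is *pointwise decomposable* if each of its values is a wedge product of covectors. For a 2-form this means $\eta\wedge\eta=0$. Such a form is *integrable* if its kernel is involutive off $\operatorname{Sing}\eta$.

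The paper [CL] establishes two theorems. We prove both.

**Theorem A.** *Let $\eta_s$ be a holomorphic family of germs of pointwise decomposable $q$-forms on $(\mathbb C^n,0)$. Suppose that $\eta_0=\alpha_1\wedge\dots\wedge\alpha_q$ with holomorphic 1-forms $\alpha_i$, and that $\operatorname{codim}\operatorname{Sing}\eta_0\ge3$. Then there are holomorphic families of 1-forms $\alpha_{i,s}$ with $\alpha_{i,0}=\alpha_i$ and*
$$\eta_s=\alpha_{1,s}\wedge\dots\wedge\alpha_{q,s}.$$

The case $q=2$ is [CL, Theorem 1].

**Theorem B.** *Let $\eta$ be an integrable 2-form on $\mathbb C^4$ whose coefficients are homogeneous polynomials of degree $m\ge1$. Then $\dim\operatorname{Sing}\eta\ge1$.*

This is [CL, Theorem 2]. The condition $m\ge1$ only says that $\eta$ is singular at the origin, as is assumed in the introduction of [CL].

### Previous proofs

The simplest earlier proofs I know are those of [CL].

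For Theorem A with $q=2$, that paper constructs formal factors order by order in $s$. A combinatorial cancellation shows that each obstruction satisfies the hypothesis of Saito's division theorem [Sa]. Artin's approximation theorem [Ar] then gives convergent factors. The cancellation can be shortened, but this does not remove either theorem.

For Theorem B, [CL] distinguishes cases according to $d\eta$ and $i_R\eta$, where $R$ is the radial vector field. The proof uses three outside results:

- de Rham's division theorem;
- a theorem of Lins Neto and Soares on invariant curves [LS];
- the theorem that a codimension one foliation of projective space with a Kupka component is a pencil [CL94, Ca, Br].

The radial case of the last theorem has a shorter proof in [CCF], which still uses Serre's construction, Horrocks' criterion and [CL94].

It is asked in [CL] whether Theorem B holds without homogeneity. As I recall it, an early version of [CSu] announced this, but the abstract and introduction of the current version make no such claim. That question is not addressed here.

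### What is new

The proofs are new, as is the extension of Theorem A to every $q$.

- **Theorem A** is proved directly in the ring of convergent series. There is no formal solution, no induction and no convergence problem. We use Nakayama's lemma, Hartogs extension, and the fact that $\mathbb C\{x\}$ is Cohen–Macaulay.
- **Theorem B** is proved without case distinctions and without any of the three results listed above. We use elementary Chern classes, the residue theorem on a curve, and the nondegenerate Baum–Bott formula. The short standard proof of that formula is included in the appendix.

No result of [CL] is used.

Several ideas are borrowed. Lemma 1 is a division lemma of de Rham–Saito type, and the Nakayama step is the usual way of lifting relations in deformation theory. The form $i_R\eta$ is used in [CL]. The Chern class computation is standard for maps to Grassmannians, see [Ta]. Relating transverse eigenvalues to degrees and to Baum–Bott residues is familiar from [CS] and from work on Kupka components [CL94, CaS, Br].

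## 2. Proof of Theorem A

Say that a $(q+1)$-form $\gamma$ is *pointwise divisible* by a $q$-form $\eta$ if, at every point $p$ near the origin with $\eta(p)\ne0$, the value $\gamma(p)$ is the wedge product of $\eta(p)$ with a covector.

**Lemma 1.** *Let $\eta_0$ be as in Theorem A. If a germ of holomorphic $(q+1)$-form $\gamma$ is pointwise divisible by $\eta_0$, then $\gamma=\eta_0\wedge\theta$ for some holomorphic 1-form $\theta$.*

*Proof.* Let $I\subset\mathbb C\{x\}$ be the ideal generated by the coefficients of $\eta_0$. Each $f\in I$ is a contraction $i_w\eta_0$ with a holomorphic $q$-vector field $w$. For every 1-form $\xi$, the Leibniz rule gives
$$i_w(\eta_0\wedge\xi)=f\xi+(\text{a linear combination of }\alpha_1,\dots,\alpha_q).\tag{1}$$
Wedging (1) with $\eta_0$ shows that $f\gamma=\eta_0\wedge i_w\gamma$ at each point off $\operatorname{Sing}\eta_0$, and hence everywhere. If $1\in I$, we are done.

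Otherwise $I$ has height at least 3. Since $\mathbb C\{x\}$ is Cohen–Macaulay, $I$ contains a regular sequence $f,g,h$ [BH, Corollary 2.1.4]. This means that $f\neq0$, that $g$ is not a zero divisor modulo $f$, and that $h$ is not a zero divisor modulo $(f,g)$.

Write $f\gamma=\eta_0\wedge\xi$ as above, and compute modulo $f$. Since $\eta_0\wedge\xi\equiv0$, formula (1) for $g$ and for $h$ gives
$$g\xi\equiv\sum a_i\alpha_i,\qquad h\xi\equiv\sum b_i\alpha_i$$
with holomorphic $a_i,b_i$. Hence $\sum(ha_i-gb_i)\alpha_i\equiv0$. Wedging with all the $\alpha_j$, $j\ne i$, gives $(ha_i-gb_i)I\equiv0$. As $g\in I$, it follows that $ha_i\equiv gb_i$.

Because $h$ is not a zero divisor modulo $(f,g)$, we can write $a_i\equiv gc_i$. Cancelling $g$ gives $\xi=\sum c_i\alpha_i+f\theta$ with $\theta$ holomorphic. Thus $f\gamma=f\,\eta_0\wedge\theta$, and we cancel $f$. ∎

*Proof of Theorem A.* Write $\eta$ for the whole family. All forms below are forms in $dx_1,\dots,dx_n$ over the Noetherian local ring $\mathbb C\{x,s\}$. Consider the finitely generated modules
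$$B=\{\eta\wedge\theta:\theta\text{ a 1-form}\}\ \subset\ K=\{\gamma:\gamma\text{ is pointwise divisible by }\eta\}.$$
Off $\operatorname{Sing}\eta$, the spaces $\eta(p)\wedge(\mathbb C^n)^*$ have constant dimension $n-q$, so they form a vector bundle. By continuity,
$$s\gamma\in K\ \Longrightarrow\ \gamma\in K.\tag{2}$$

Let $\gamma\in K$. Lemma 1, applied to $\gamma|_{s=0}$, gives $\gamma=\eta\wedge\theta+s\gamma'$, and $\gamma'\in K$ by (2). Thus $K=B+sK$, and Nakayama's lemma gives $K=B$.

The form $\eta\wedge\alpha_i$ vanishes at $s=0$, so it equals $s\gamma_i$ for some $\gamma_i$. By (2), $\gamma_i\in K=B$, say $\gamma_i=\eta\wedge\theta_i$. Put
$$\tilde\alpha_i=\alpha_i-s\theta_i,\qquad\text{so that}\qquad\eta\wedge\tilde\alpha_i=0.$$
Wherever $\eta(p)\ne0$, the covectors $\tilde\alpha_i(p)$ therefore lie in the span of the $q$ factors of $\eta(p)$. Hence
$$\tilde\alpha_1\wedge\dots\wedge\tilde\alpha_q=u\,\eta$$
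with $u$ holomorphic off $\operatorname{Sing}\eta$.

The germ $\operatorname{Sing}\eta\subset(\mathbb C^{n+1},0)$ has codimension at least 3, because its slice $s=0$ has codimension at least 3 in $\mathbb C^n$. So $u$ extends holomorphically by Hartogs' theorem. It equals 1 on $s=0$, so it is a unit. The required factors are $u^{-1}\tilde\alpha_1,\tilde\alpha_2,\dots,\tilde\alpha_q$. ∎

### Persistence of first integrals

The consequence drawn in [CL, Corollary 1] now holds for every $q$. As there, it uses Malgrange's theorem [Ma]: *if $\Omega=\omega_0\wedge\dots\wedge\omega_q$ is an integrable product of germs of holomorphic 1-forms and $\operatorname{codim}\operatorname{Sing}\Omega\ge3$, then $\Omega=U\,dF_0\wedge\dots\wedge dF_q$ with $F_i$ holomorphic and $U$ a unit.*

**Corollary.** *If in Theorem A every $\eta_s$ is integrable, then $\eta_s=u_s\,df_{1,s}\wedge\dots\wedge df_{q,s}$ for holomorphic families of functions $f_{i,s}$ and of units $u_s$.*

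*Proof.* By Theorem A, Malgrange's theorem applies to $\Omega=ds\wedge\eta$ on $(\mathbb C^{n+1},0)$. Since $ds\wedge\Omega=0$, we have $ds=\sum c_i\,dF_i$ off $\operatorname{Sing}\Omega$, and the $c_i$ extend by Hartogs' theorem. One of them is a unit, say $c_0$. Then
$$ds\wedge\eta=(U/c_0)\,ds\wedge dF_1\wedge\dots\wedge dF_q.$$
Take $f_{i,s}=F_i(\cdot,s)$ and $u_s=(U/c_0)(\cdot,s)$. ∎

## 3. Proof of Theorem B

We use the following case of the Baum–Bott formula [BB], which is proved in the appendix.

**Baum–Bott formula.** *Let $\omega$ be an integrable section of $\Omega^1_{\mathbb P^3}(k)$, with zero set $Z$. Suppose that each $p\in Z$ is the origin of coordinates $(y_1,y_2,t)$ in which, up to a unit,*
$$\omega=a_1(y_1,y_2)\,dy_2-a_2(y_1,y_2)\,dy_1,$$
*with invertible Jacobian matrix $J_p=Da(0)$. Then for every plane $P$ transverse to the smooth curve $Z$,*
$$k^2=\sum_{p\in P\cap Z}\frac{(\operatorname{tr}J_p)^2}{\det J_p}.\tag{3}$$

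Put $V=\mathbb C^4$ and $R=\sum x_j\,\partial/\partial x_j$. Suppose for a contradiction that $\eta$ vanishes only at the origin. We apply (3) to $\omega=i_R\eta$. This form has coefficients of degree $m+1$ and satisfies $i_R\omega=0$, so it is a section of $\Omega^1_{\mathbb P^3}(m+2)$. Let $Z\subset\mathbb P^3$ be its zero set. We will show that each term of (3) is at least 4, and that there are too many terms.

### Step 1. Chern classes

The kernels of $\eta$ form a rank two bundle $T$ on $\mathbb P^3$. Define $N$ by
$$0\to T\to V\otimes\mathcal O\to N\to0.$$
The form $\eta$ identifies $\det N$ with $\mathcal O(m)$. Write Chern classes as integers, and let $H$ be the hyperplane class. Whitney's formula reads
$$(1-mH+c_2(T)H^2)(1+mH+c_2(N)H^2)=1\pmod{H^4}.$$
Since $m\ne0$, the coefficients of $H^3$ and $H^2$ give $c_2(T)=c_2(N)=m^2/2$. Hence
$$c_2(T(1))=\tfrac{m^2}{2}-m+1>0,\qquad c_2(N(1))=\tfrac{m^2}{2}+m+1.\tag{4}$$

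The field $R$ is a nowhere vanishing section of $V\otimes\mathcal O(1)$. Its image $\rho$ in $N(1)$ has zero set $Z$. Over $Z$, the field $R$ is a nowhere vanishing section of $T(1)$. By (4), $c_2(T(1))$ has nonzero degree on every surface. So $Z$ contains no surface, that is, $\dim Z\le1$.

### Step 2. The local form of $\omega$

Near any $x\in V\setminus\{0\}$, the Frobenius theorem gives $\eta=u\,dy_1\wedge dy_2$, where $u$ is a unit and $y=(y_1,y_2)$ is a submersion with $y(x)=0$. Homotheties preserve the foliation, so the functions $Ry_i$ are again first integrals. Therefore
$$Ry_i=a_i(y),\qquad\omega=u\,\big(a_1(y)\,dy_2-a_2(y)\,dy_1\big).\tag{5}$$
In particular $\omega$ is integrable. In the trivialization of $N$ given by $dy$, the section $\rho$ is $a(y)$.

Now suppose that $x$ lies over a point $p\in Z$. Near $x$, the cone over $Z$ is $\{a(y)=0\}$. It has dimension at most 2, so $0$ is an isolated zero of $a$, and the cone is locally $\{y=0\}$. Thus $Z$ is a smooth curve, possibly disconnected.

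An affine hyperplane through $x$ that misses the origin is a chart of $\mathbb P^3$. It is transverse to $R(x)\in\ker dy$, so $y_1,y_2$ restrict to part of a coordinate system on it. Put $J_p=Da(0)$.

### Step 3. The eigenvalues of $J_p$ are real and at least 1

Let $C$ be the connected component of $Z$ through $p$, and let $L\subset V\setminus\{0\}$ be the cone over $C$. Regard $dy_1,dy_2$ as maps with values in $V^*$, and restrict these maps to $L$. Let $F$ be the two-dimensional space of their linear combinations with constant coefficients.

The space $F$ is defined locally along $L$, and it does not depend on the choice of $y$. Indeed, another choice has the form $\phi(y)$, and $d(\phi(y))=D\phi(0)\,dy$ at points of $L$.

Let $R$ act on $V^*$-valued maps by differentiating their coefficients. Differentiating $Ry_i=a_i(y)$ gives, on $L$,
$$(R+1)\,dy_i=\sum_j(J_p)_{ij}\,dy_j.$$
So if $\lambda$ is an eigenvalue of $J_p$, the space
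$$F_\lambda=\{\xi\in F:R\xi=(\lambda-1)\xi\}$$
is nonzero. Its dimension $r$ is locally constant, hence constant on $L$.

The wedge product of a basis of $F_\lambda$ is a nowhere vanishing holomorphic map $\Xi$ with values in $\Lambda^rV^*$. It is defined locally on $L$, up to a nonzero constant factor, and
$$R\,\Xi=\mu\,\Xi,\qquad\mu=r(\lambda-1).$$

Choose a coordinate $g$ of $\Xi$ in a fixed basis of $\Lambda^rV^*$, and a linear form $\ell$ on $V$, neither identically zero on $L$. Then
$$\sigma=\frac{dg}{g}-\mu\,\frac{d\ell}{\ell}$$
is a globally defined closed meromorphic 1-form on $L$, and $i_R\sigma=0$. It is therefore invariant under homotheties and descends to the compact curve $C$.

Its residue at $z\in C$ is $\operatorname{ord}_zg-\mu\operatorname{ord}_z\ell$, where orders are computed along a local section of $L\to C$. The residue theorem gives
$$\mu\deg C=\sum_{z\in C}\operatorname{ord}_zg\ \in\ \mathbb Z_{\ge0}.$$
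Hence $\lambda$ is real and $\lambda\ge1$.

### Step 4. The count

By Step 3, every $J_p$ is invertible. So (3) applies, and $\rho$ vanishes transversally. By (4), a plane $P$ transverse to $Z$ meets it in exactly $m^2/2+m+1$ points.

At each of them the eigenvalues $\lambda_1,\lambda_2$ of $J_p$ are positive, so $(\lambda_1+\lambda_2)^2/(\lambda_1\lambda_2)\ge4$. Formula (3) gives
$$(m+2)^2\ \ge\ 4\Big(\frac{m^2}{2}+m+1\Big)=(m+2)^2+m^2.$$
This contradicts $m\ge1$. So $\eta$ vanishes at a nonzero point, and by homogeneity on a line. ∎

## Appendix. Proof of formula (3)

This is the standard argument; compare [BB] and [CCF, §3].

Off $Z$, integrability gives locally a 1-form $\beta$ with $d\omega=\beta\wedge\omega$. In other words, $\omega$ is closed for the local connection $d-\beta$ on $\mathcal O(k)$. Near each $p\in P\cap Z$, use the frame in which $\omega=a_1dy_2-a_2dy_1$, and take
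$$\beta=(\operatorname{tr}Da)\,\frac{\bar a_1\,dy_1+\bar a_2\,dy_2}{|a|^2}.$$
A partition of unity gives a smooth connection over $\mathbb P^3\setminus Z$ for which $\omega$ is closed, and which has this form near each such $p$. Differentiating $d\omega=\beta\wedge\omega$ gives $d\beta\wedge\omega=0$. So the curvature $-d\beta$ is a multiple of $\omega$, and its square is zero.

Restrict to $P$, on which $(a_1,a_2)$ are coordinates near $p$. Inside each ball $|a|<\varepsilon$, multiply $\beta$ by a cutoff function that is 0 near $p$ and 1 near the boundary. This gives a smooth connection on all of $\mathcal O(k)|_P$. The Chern–Weil formula and Stokes' theorem give
$$k^2=-\frac1{4\pi^2}\sum_p\int_{|a|=\varepsilon}\beta\wedge d\beta.$$
Direct substitution gives
$$\beta\wedge d\beta=\frac{(\operatorname{tr}Da)^2}{\det Da}\cdot\frac{(\bar a_2\,d\bar a_1-\bar a_1\,d\bar a_2)\wedge da_1\wedge da_2}{|a|^4}.$$
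On the sphere $|a|^4=\varepsilon^4$, so by Stokes' theorem the second factor has integral $-8\,\varepsilon^{-4}\operatorname{vol}\{|a|\le\varepsilon\}=-4\pi^2$. Letting $\varepsilon\to0$ proves (3). ∎
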